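# Persistence of an eigenvalue from a dense point spectrum: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duclos, Šťovíček and Vittot proved that, for almost every frequency $\omega$, an eigenvalue of $-i\partial_t+H$ survives the perturbation $\beta V(\omega t)$ for all $\beta$ in a set having $0$ as a point of density, and that the Rayleigh–Schrödinger series are asymptotic to the perturbed eigenvalue and eigenvector. We give a short proof which follows the eigenvalue through truncations in the time Fourier index. It also gives more. The gap condition on $H$ is replaced by a growth condition, the second-order coefficient may vanish, and less smoothness of $V$ yields more terms of the expansion.

## 1. Introduction

A quantum system with the periodic Hamiltonian $H+\beta V(\omega t)$ is described, following Howland [10] and Yajima [15], by the Floquet Hamiltonian $-i\partial_t+H+\beta V(\omega t)$. If $H$ is unbounded and has discrete spectrum, then the eigenvalues at $\beta=0$ are typically dense in $\mathbb R$, and analytic perturbation theory [12] does not apply. KAM methods, developed in this context by Bellissard [1], Combescure [3] and Duclos and Šťovíček [5], show that the whole spectrum remains pure point for a set of frequencies which depends on $\beta$.

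Duclos, Šťovíček and Vittot asked instead what happens to one eigenvalue when the frequency is fixed and $\beta\to0$. After treating an example [6], they answered the question in [7, Theorem 2.1]. Their proof uses the growing gaps of $H$ to reduce the eigenvector equation to a sparse set of critical indices. It solves the reduced equation on a closed set of parameters, extends the solution by Whitney's theorem, and applies the implicit function theorem. Resonances are controlled through second derivatives in $\beta$, which requires a nonzero second-order coefficient. We know of no other proof. Kachkovskiy, Parnovski and Shterenberg [11] recently obtained abstract remainder formulas for Rayleigh–Schrödinger series in dense point spectrum, but these take the perturbed eigenvector as given.

The present proof uses none of these steps. It rests on two observations. First, suppose that the eigenvalues of $H$ grow like $k^{1+\alpha}$, and keep only the time harmonics of order at most $N$. The spacing of the remaining eigenvalues is then typically $N^{-1/(1+\alpha)}$, whereas a smooth cutoff at scale $N$ commutes with $V$ up to the much smaller error $O(N^{-1})$. So spectral gaps can be glued together by a partition of unity, wherever the small divisors lie. Second, resonances are easy to count in $\omega$, where the eigenvalues move monotonically. Fubini's theorem turns this count into a density statement in $\beta$ for almost every fixed $\omega$.

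The tools are familiar. Induction over growing boxes comes from Fröhlich and Spencer [8] and Craig and Wayne [4], and counting resonances by monotonicity from Wegner [14]. The closest in method are Berti and Bolle [2], who use eigenvalue variation, Fubini's theorem and a loss of less than one power of $N$ per derivative; see also Wang [13] for Floquet Hamiltonians. Floquet states in growing truncations were discussed on a physical level by Hone, Ketzmerick and Kohn [9]. Lemma 3.1 below is a variant of the diophantine estimate in [6, 7]. No result of these papers is used in the proof.

Section 2 states the theorem and Section 3 constructs the perturbation series. Section 4 contains three lemmas on the truncated operators, and Section 5 the measure estimate. They are put together in Section 6.

## 2. The setting and the result

Let $H$ be a self-adjoint operator in a Hilbert space $\mathcal H$, with an orthonormal eigenbasis $\{e_k\}_{k\in\mathbb N}$ and eigenvalues $E_1\le E_2\le\dots$ such that
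$$\liminf_{k\to\infty}k^{-1-\alpha}E_k>0\quad\text{for some }\alpha>0. \tag{2.1}$$
Let $V(\theta)$ be a $2\pi$-periodic family of bounded self-adjoint operators in $\mathcal H$. In the variable $\theta=\omega t$ the Floquet Hamiltonian is $K+\beta V$, acting in $\mathcal K=L^2(\mathbb R/2\pi\mathbb Z,\mathcal H;d\theta/2\pi)$, where
$$K=\omega D+H,\qquad D=-i\partial_\theta .$$
The operator $K$ has the eigenbasis $f_n=e^{in_1\theta}e_{n_2}$, $n\in\mathbb Z\times\mathbb N$, with eigenvalues $F_n=\omega n_1+E_{n_2}$.

For a chosen index $\eta$ write $f=f_\eta$ and $F=F_\eta$. The Rayleigh–Schrödinger coefficients are determined by $g_0=f$ and, for $i\ge1$,
$$\lambda_i=\langle f,Vg_{i-1}\rangle,\qquad (K-F)g_i=-Vg_{i-1}+\sum_{k=1}^{i}\lambda_kg_{i-k},\qquad g_i\perp f. \tag{2.2}$$
They are well defined up to a given order if this recursion has a unique solution up to that order. We write $|X|$ for the Lebesgue measure of a set $X$.

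**Theorem 2.1.** *Suppose that $H$ obeys (2.1), that $V\in C^r$ in the strong sense, and that the integers $r$ and $\ell\ge0$ satisfy*
$$r\alpha>1,\qquad \ell<r(1+\alpha)-1. \tag{2.3}$$
*Then there is a set $\Omega\subset\,]0,\infty[$ of full measure such that the following holds for every $\omega\in\Omega$ and every $\eta$ for which $E_{\eta_2}$ is a simple eigenvalue of $H$. The eigenvalue $F$ of $K$ is simple, and the coefficients $\lambda_i\in\mathbb R$ and $g_i$, $1\le i\le\ell$, are well defined. Moreover, there are a set $I\subset\mathbb R$ and functions $F(\beta)\in\mathbb R$, $f(\beta)\in\operatorname{Dom}K$ on $I$ such that*

1. *$\langle f,f(\beta)\rangle=1$ and $(K+\beta V)f(\beta)=F(\beta)f(\beta)$ for all $\beta\in I$;*
2. *$|[-\delta,\delta]\setminus I|=O(\delta^{1+\kappa})$ as $\delta\downarrow0$, for some $\kappa>0$, so that $0$ is a point of density of $I$;*
3. *$F(\beta)=F+\sum_{i=1}^{\ell}\beta^i\lambda_i+O(|\beta|^{\ell+1})$ and $f(\beta)=f+\sum_{i=1}^{\ell}\beta^ig_i+O(|\beta|^{\ell+1})$.*

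This contains Theorem 2.1 of [7]. There one assumes $E_{k+1}-E_k\ge C_E(k+1)^\alpha$ with $C_E>0$, which implies (2.1) and makes every $E_k$ simple. One also assumes $r\ge2$, $r\alpha>16$ and $\ell<r\alpha/4-2$, which imply (2.3). The further hypothesis $\lambda_2\ne0$ of [7] is not needed here.

The two constructions of $\Omega$ differ. The proof in [7] produces an explicit diophantine set independent of $V$, although this is not asserted in the theorem. Our set comes from Fubini's theorem and may depend on $V$. In both cases it is independent of $\beta$ and $\eta$.

## 3. Notation, perturbation series

A countable union of null sets is null. We may therefore fix $\eta$ and restrict $\omega$ to an interval $J=[a,b]\subset\,]0,\infty[$. Conjugation by $e^{i\eta_1\theta}$ preserves $V$ and shifts $K$ by a constant, and we may also subtract a constant from $H$. So we assume $\eta_1=0$ and $E_{\eta_2}=0$, that is,
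$$Df=Hf=0,\qquad F=0 .$$
Throughout, $|\beta|\le1$. Constants $C$ never depend on $\beta$ or on the scale $j$ introduced below. In Sections 4 and 5 they are also uniform in $\omega\in J$.

Put $\rho=1/(1+\alpha)$. By (2.1),
$$\#\{k;\ E_k\le x\}\le Cx^\rho\qquad(x\ge1). \tag{3.1}$$
Condition (2.3) says that $r/\rho>\max\{r+1,\ell+1\}$. Hence we can fix $\sigma$ and $\tau$ with
$$\rho<\sigma<\tau,\qquad p:=r/\tau>\max\{r+1,\ell+1\}. \tag{3.2}$$
In particular $\tau<1$.

Let $\|u\|_s=\|(1+|D|)^su\|$. The derivatives of $V(\theta)$ up to order $r$ are bounded in norm, by the uniform boundedness principle. The Leibniz rule, together with interpolation for non-integer $s$, gives
$$\|Vu\|_s\le C\|u\|_s\quad(0\le s\le r),\qquad \|[V,D^s]u\|\le C\|u\|_{s-1}\quad(s=1,\dots,r). \tag{3.3}$$

**Lemma 3.1.** *For almost every $\omega\in J$ there is $\gamma>0$ such that*
$$|F_n|\ge\gamma(1+|n_1|)^{-\sigma}\quad\text{for all }n\ne\eta. \tag{3.4}$$

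*Proof.* For small $\gamma\le1$ the inequality holds whenever $n_1=0$, because $0$ is a simple isolated eigenvalue of $H$. For a given $n$ with $n_1\ne0$ it fails on a set of frequencies of measure at most $2\gamma|n_1|^{-1-\sigma}$, and this set is empty unless $E_{n_2}\le b|n_1|+1$. By (3.1), the total measure is at most $C\gamma\sum_{n_1\ne0}|n_1|^{\rho-1-\sigma}\le C\gamma$. Let $\gamma\to0$. ∎

**Proposition 3.2.** *Suppose that $\omega$ obeys (3.4). Then $0$ is a simple eigenvalue of $K$, and (2.2) has a unique solution for $i\le\ell+1$, with $\lambda_i\in\mathbb R$ and $\|g_i\|_{r-i\tau}<\infty$. The sums $\tilde\mu=\sum_{i=1}^{\ell+1}\beta^i\lambda_i$ and $\tilde\psi=\sum_{i=0}^{\ell+1}\beta^ig_i$ satisfy*
$$\|(K+\beta V-\tilde\mu)\tilde\psi\|\le C|\beta|^{\ell+2}. \tag{3.5}$$

*Proof.* By (3.4), $K$ is injective on $f^\perp$, and its inverse there satisfies $\|K^{-1}u\|_{s-\tau}\le\gamma^{-1}\|u\|_s$ for $s\ge\tau$. The right-hand side of the equation for $g_i$ is orthogonal to $f$, by the choice of $\lambda_i$. By induction and (3.3), it has a finite norm of order $r-(i-1)\tau$. This order is at least $\tau$ by (3.2), so $g_i$ exists as claimed.

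The recursion cancels all powers of $\beta$ up to $\beta^{\ell+1}$ in $(K+\beta V-\tilde\mu)\tilde\psi$, which gives (3.5). Pairing with $\tilde\psi$ and taking imaginary parts, we get $\operatorname{Im}\tilde\mu=O(|\beta|^{\ell+2})$ for real $\beta$. Hence all $\lambda_i$ are real. ∎

## 4. Truncated operators

Write $A=K+\beta V$. For a bounded interval $\Lambda$, let $A_\Lambda$ be the compression of $A$ to the spectral subspace $\{D\in\Lambda\}$. This subspace is a finite sum of copies of $\mathcal H$, and $A_\Lambda$ is a bounded perturbation of $H$ on it. So $A_\Lambda$ is self-adjoint, bounded below and has compact resolvent. Its domain does not depend on $\omega$ or $\beta$.

For $j\in\mathbb N$ set
$$\delta_j=8^{-j},\qquad N_j=\delta_j^{-1/\tau},\qquad A_j=A_{[-N_j,N_j]},\qquad S_j=A_{[-N_{j+1},-N_j/2]},$$
and let $\Pi_j$ be the projector onto $\{|D|\le N_j\}$. We say that $A_j$ has *gap $\delta$ at* $\mu\in\mathbb R$ if
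$$\|(A_j-\mu)u\|\ge\delta\|u\|\quad\text{for all }u\in\operatorname{Dom}A_j,\ u\perp f .$$
An *eigenpair* $(\mu,\psi)$ of $A_j$ is always normalized by $\langle f,\psi\rangle=1$. It is *admissible* if $|\mu|\le1$ and $\|\psi-f\|\le1/2$.

The first lemma turns an approximate eigenpair into an exact one.

**Lemma 4.1.** *Suppose that $A_j$ has gap $2\delta_j$ at $\mu$, and that $\psi\in\operatorname{Dom}A_j$ satisfies $\langle f,\psi\rangle=1$, $\|\psi\|\le2$ and $\|(A_j-\mu)\psi\|\le\varepsilon\le\delta_j$. Then $A_j$ has an eigenpair $(\mu',\psi')$, with gap $\delta_j$ at $\mu'$, such that*
$$|\mu'-\mu|+\|\psi'-\psi\|\le4\varepsilon/\delta_j .$$

*Proof.* Since $\|\psi\|\ge1$, there is an eigenvalue $\mu'$ with $|\mu'-\mu|\le\varepsilon$. As $\varepsilon\le\delta_j$, the operator $A_j$ has gap $\delta_j$ at $\mu'$. So a corresponding eigenvector $\psi'$ is not orthogonal to $f$ and can be normalized. Then $\psi-\psi'\perp f$, and $\delta_j\|\psi-\psi'\|\le\|(A_j-\mu')\psi\|\le3\varepsilon$. ∎

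The second lemma shows that an eigenpair with a gap almost solves the full equation.

**Lemma 4.2.** *Suppose that $\delta_j\le|\beta|$, and that $(\mu,\psi)$ is an admissible eigenpair of $A_j$ with gap $\delta_j$ at $\mu$. Then, with a fixed constant $C_1$,*
$$\|(A-\mu)\psi\|\le\varepsilon_j:=C_1|\beta|^{r+1}\delta_j^{\,p-r}.$$

*Proof.* Let $1\le s\le r$ be an integer. The vector $D^s\psi$ lies in $\operatorname{Dom}A_j$ and is orthogonal to $f$, because $Df=0$. Moreover
$$(A_j-\mu)D^s\psi=\beta\,\Pi_j[V,D^s]\psi .$$
The gap and (3.3) give $\|\psi\|_s\le C(|\beta|/\delta_j)\|\psi\|_{s-1}$, and hence $\|\psi\|_r\le C(|\beta|/\delta_j)^r$. Therefore
$$\|(A-\mu)\psi\|=|\beta|\,\|(1-\Pi_j)V\psi\|\le C|\beta|N_j^{-r}(|\beta|/\delta_j)^r .$$
It remains to note that $N_j^{-r}=\delta_j^{\,p}$. ∎

The third lemma carries the gap to the next scale.

**Lemma 4.3.** *The following holds for all sufficiently large $j$, uniformly in $\omega$ and $\beta$. Suppose that $|\mu|\le1$, that $A_j$ has gap $\delta_j$ at $\mu$, and that $\operatorname{dist}(\mu,\operatorname{Spec}S_j)\ge\delta_j$. Then $A_{j+1}$ has gap $2\delta_{j+1}$ at $\mu$.*

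*Proof.* Fix $\chi_-,\chi_0,\chi_+\in C_c^\infty(\mathbb R)$ with values in $[0,1]$, supported in $]-\infty,-\frac12]$, $[-1,1]$ and $[\frac12,\infty[$ respectively, whose sum is $1$ on $[-8^{1/\tau},8^{1/\tau}]$. Let $X=\chi(D/N_j)$, where $\chi$ is one of them. We have
$$X=\int\hat\chi(y)\,e^{iyD/N_j}\,dy,\qquad \|[e^{iyD},V]\|\le\sup_\theta\|V(\theta+y)-V(\theta)\|\le C|y| ,$$
and so $\|[X,V]\|\le C/N_j$.

Let $u\in\operatorname{Dom}A_{j+1}$, $u\perp f$. Then $Xu\perp f$, and $Xu$ lies in the domain of $S_j$, $A_j$ or $A_{[N_j/2,N_{j+1}]}$ respectively. The last of these operators is bounded below by $aN_j/2+E_1-\|V\|$, which exceeds $2$ for large $j$. All three are compressions of $A_{j+1}$. In each case we thus obtain
$$\delta_j\|Xu\|\le\|(A_{j+1}-\mu)Xu\|\le\|(A_{j+1}-\mu)u\|+CN_j^{-1}\|u\| .$$
Adding the three inequalities gives
$$\delta_j\|u\|\le3\|(A_{j+1}-\mu)u\|+CN_j^{-1}\|u\| .$$
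Since $\tau<1$, we have $CN_j^{-1}\le\delta_j/4$ for large $j$. The gap is then at least $\delta_j/4=2\delta_{j+1}$. ∎

## 5. Set of resonant parameters

Let $B_j$ be the set of $(\omega,\beta)\in J\times[-1,1]$ for which $A_j$ has an admissible eigenpair $(\mu,\psi)$ with
$$\operatorname{dist}(\mu,\operatorname{Spec}S_j)\le\delta_j .$$
This set is closed. Indeed, along a convergent sequence in $B_j$ the vectors $\psi$ and $H\psi$ remain bounded. Since $H$ has compact resolvent on $\operatorname{Ran}\Pi_j$, a subsequence of the eigenpairs converges, and the defining conditions pass to the limit.

Define $\kappa>0$ by $2\kappa=1-\rho/\tau$.

**Lemma 5.1.** *For every $j$ and $\beta$, one has $|\{\omega;\ (\omega,\beta)\in B_j\}|\le C\delta_j^{2\kappa}$.*

*Proof.* Fix $\beta$. Let $(\mu,f+g)$ and $(\mu',f+g')$ be admissible eigenpairs of $A_j$ at the frequencies $\omega$ and $\omega'$. Self-adjointness and $Df=0$ give
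$$(\mu-\mu')\bigl(1+\langle g,g'\rangle\bigr)=(\omega-\omega')\langle g,Dg'\rangle .$$
Since $\|g\|,\|g'\|\le1/2$ and $|D|\le N_j$ on $\operatorname{Ran}\Pi_j$, it follows that
$$|\mu-\mu'|\le\tfrac13N_j|\omega-\omega'| . \tag{5.1}$$

Let $\nu_1(\omega)\le\nu_2(\omega)\le\dots$ be the eigenvalues of $S_j$. On the subspace where $S_j$ acts we have $D\le-N_j/2$, so the min-max principle yields
$$|\nu_i(\omega)-\nu_i(\omega')|\ge\tfrac12N_j|\omega-\omega'| . \tag{5.2}$$
If $|\mu-\nu_i(\omega)|\le\delta_j$ and $|\mu'-\nu_i(\omega')|\le\delta_j$, then (5.1) and (5.2) force $|\omega-\omega'|\le12\delta_j/N_j$. So the frequencies at which a given $\nu_i$ causes a resonance lie in one interval of this length.

Only indices $i$ with $\nu_i(\omega)\le2$ for some $\omega\in J$ can cause a resonance. Now $S_j\ge H-bN_{j+1}-\|V\|$, and $S_j$ acts on at most $N_{j+1}$ copies of $\mathcal H$. By min-max and (3.1), there are at most $CN_j^{1+\rho}$ such indices. The total measure is therefore at most $C\delta_jN_j^\rho=C\delta_j^{2\kappa}$. ∎

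For a given $\beta$ we shall use only the scales with $\delta_j\le|\beta|$. Accordingly, set
$$R(\omega)=\{\beta;\ (\omega,\beta)\in B_j\text{ for some }j\text{ with }\delta_j\le|\beta|\}.$$

**Proposition 5.2.** *For almost every $\omega\in J$, one has $|R(\omega)\cap[-\delta,\delta]|=O(\delta^{1+\kappa})$ as $\delta\downarrow0$.*

*Proof.* By Fubini's theorem and Lemma 5.1,
$$\int_J\int_{R(\omega)}\frac{d\beta}{|\beta|^{1+\kappa}}\,d\omega\le C\sum_j\delta_j^{2\kappa}\int_{\delta_j}^1\frac{d\beta}{\beta^{1+\kappa}}\le C\sum_j\delta_j^{\kappa}<\infty .$$
So the inner integral on the left is finite for almost every $\omega$. It is at least $\delta^{-1-\kappa}|R(\omega)\cap[-\delta,\delta]|$ for every $\delta>0$. ∎

## 6. Induction, completion of the proof

*Proof of Theorem 2.1.* Fix $\omega\in J$ outside the null sets of Lemma 3.1 and Proposition 5.2. Proposition 3.2 gives the assertions about the simplicity of $F$ and about the coefficients. Put
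$$I=[-\beta_\star,\beta_\star]\setminus R(\omega),$$
where $\beta_\star\in\,]0,1[$ is small enough for the finitely many requirements below. Property (2) is then Proposition 5.2. Set $F(0)=0$ and $f(0)=f$.

Now let $\beta\in I\setminus\{0\}$, and define $m\in\mathbb N$ by $|\beta|/8<\delta_m\le|\beta|$. We construct, for all $j\ge m$, admissible eigenpairs $(\mu_j,\psi_j)$ of $A_j$ with gap $\delta_j$ at $\mu_j$.

*The first scale.* For $u\in\operatorname{Dom}A_m$ with $u\perp f$, (3.4) gives $\|Ku\|\ge\frac12\gamma\,\delta_m^{\sigma/\tau}\|u\|$. On the other hand, $\|\beta V\|+|\tilde\mu|\le C\delta_m$. Since $\sigma<\tau$, the operator $A_m$ has gap $2\delta_m$ at $\tilde\mu$ if $\beta_\star$ is small.

Next, $|\beta|N_m^\tau<8$, and so Proposition 3.2 gives
$$\|(1-\Pi_m)\tilde\psi\|\le\sum_{i=1}^{\ell+1}|\beta|^iN_m^{i\tau-r}\|g_i\|_{r-i\tau}\le CN_m^{-r}\le C|\beta|^p\le C|\beta|^{\ell+1}.$$
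Together with (3.5), this shows that
$$(A_m-\tilde\mu)\Pi_m\tilde\psi=\Pi_m(A-\tilde\mu)\tilde\psi-\beta\,\Pi_mV(1-\Pi_m)\tilde\psi=O(|\beta|^{\ell+2}).$$
For small $\beta_\star$, Lemma 4.1 applies to $(\tilde\mu,\Pi_m\tilde\psi)$. It gives an eigenpair $(\mu_m,\psi_m)$, with gap $\delta_m$, such that
$$|\mu_m-\tilde\mu|+\|\psi_m-\tilde\psi\|\le C|\beta|^{\ell+1}. \tag{6.1}$$
This pair is admissible for small $\beta_\star$, because $\tilde\mu=O(|\beta|)$ and $\tilde\psi=f+O(|\beta|)$.

*From $j$ to $j+1$.* Since $p>r+1$, the numbers $\varepsilon_j$ of Lemma 4.2 satisfy
$$\sum_{j\ge m}\frac{\varepsilon_j}{\delta_{j+1}}=8C_1|\beta|^{r+1}\sum_{j\ge m}\delta_j^{\,p-r-1}\le C|\beta|^p\le C|\beta|^{\ell+1}. \tag{6.2}$$
In particular, $\varepsilon_j\le\delta_{j+1}$ for all $j\ge m$ if $\beta_\star$ is small.

Suppose that the pairs have been constructed up to the index $j$. As $\beta\notin R(\omega)$, we have $\operatorname{dist}(\mu_j,\operatorname{Spec}S_j)>\delta_j$. For small $\beta_\star$ the index $m$ is large, so Lemma 4.3 shows that $A_{j+1}$ has gap $2\delta_{j+1}$ at $\mu_j$. By Lemma 4.2,
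$$\|(A_{j+1}-\mu_j)\psi_j\|\le\|(A-\mu_j)\psi_j\|\le\varepsilon_j .$$
Lemma 4.1 now gives an eigenpair $(\mu_{j+1},\psi_{j+1})$, with gap $\delta_{j+1}$, such that
$$|\mu_{j+1}-\mu_j|+\|\psi_{j+1}-\psi_j\|\le4\varepsilon_j/\delta_{j+1}. \tag{6.3}$$
By (6.1)–(6.3), this pair lies within $C|\beta|^{\ell+1}$ of $(\tilde\mu,\tilde\psi)$, with $C$ independent of $j$. One choice of $\beta_\star$ therefore makes all the pairs admissible, and the induction is complete.

*The limit.* By (6.2) and (6.3), the pairs $(\mu_j,\psi_j)$ converge to a pair $(F(\beta),f(\beta))$ with $\langle f,f(\beta)\rangle=1$. Since $\|(A-\mu_j)\psi_j\|\le\varepsilon_j\to0$ and $A$ is closed, we have $f(\beta)\in\operatorname{Dom}K$ and $Af(\beta)=F(\beta)f(\beta)$. This is property (1). The limit lies within $C|\beta|^{\ell+1}$ of $(\tilde\mu,\tilde\psi)$, which gives property (3). ∎

*Remark.* If $V\in C^\infty$, then the same two functions $F(\beta)$ and $f(\beta)$ have the expansions (3) to every order. To see this, fix $\rho<\sigma<\tau<1$. Then (3.2) holds for any $\ell$ once $r$ is large, and neither (3.4) nor $R(\omega)$ involves $r$ or $\ell$. The pairs $(\mu_j,\psi_j)$ do not depend on $r$ or $\ell$ either. Indeed, two admissible eigenvectors of $A_j$ are never orthogonal, so they share their eigenvalue, and the gap makes them equal.
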